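\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mg}{m_{\tilde G}}
\newcommand{\ab}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE\bf How high can the reheat temperature be\\[4pt]
if gravitinos are warm dark matter?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Superparticles too heavy to be present in the primordial plasma do not
decouple from gravitino production. If a lighter superparticle is present,
their exchange gives an abundance that grows as the cube of the reheat
temperature $T_R$ and is independent of the superparticle masses. We
calculate this contribution at leading order. In the warm gravitino scenario
favored by Gorbunov, Khmelnitsky and Rubakov, it lowers the limit on $T_R$
from 10~TeV to 0.56~TeV at $\mg=15$~keV. For an arbitrary MSSM spectrum with
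a gluino heavier than $0.35\,T_*$, we show that
$T_R\le\max\{T_*,M_{\min}/12\}$, where
$T_*\simeq2.0~{\rm TeV}\,(\mg/15~{\rm keV})^{1/3}$ and $M_{\min}$ is the
mass of the lightest superpartner of a Standard Model particle. The value of
$T_*$ is optimal: it is reached with one light right-handed slepton.
\end{abstract}

\section{Introduction and summary}

A stable gravitino in the keV range is a natural candidate for warm dark
matter. Its couplings are inversely proportional to its mass, so it is easily
overproduced unless the hot stage begins at a low temperature
$T_R$~\cite{MMY}. Gorbunov, Khmelnitsky and Rubakov~\cite{GKR} made this
quantitative for $1~{\rm keV}\lesssim\mg\lesssim15$~keV. In two benchmark
scenarios they found that the superparticles present in the plasma must be
lighter than about 350~GeV. The scenario they preferred has colorless
superparticles at $150$--$300$~GeV, squarks and gluinos far above $T_R$, and
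\be
200~{\rm GeV}\lesssim T_R\lesssim10~{\rm TeV}\;.
\label{old}
\ee

The LHC limits on the gluino mass have since reached about 2~TeV in
simplified models~\cite{PDG}. A relativistic population of such gluinos would
overproduce keV gravitinos. So if any superparticle was abundant in the
plasma, the spectrum has to straddle $T_R$. The well-studied cases are
different. Scattering rates are known in detail when all superparticles are
relativistic~\cite{Bolz,rates}. Production in decays is also well
understood~\cite{CEH,HRV}, as is production when all superparticles are
heavier than $T_R$~\cite{MS,BCDM}. For a straddling spectrum,
Ref.~\cite{GKR} removed the reactions with external squarks from the standard
rate. Similarly, Ref.~\cite{HRV} remarks that lifting the scalars above $T_R$
removes some diagrams and changes its bound by a factor of order one.

For $T_R$ above the light masses this procedure misses the largest term. The
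standard amplitudes are proportional to soft masses because supersymmetry
enforces a cancellation between diagrams. When the exchanged superparticle is
heavy, the cancellation fails. What remains is an amplitude of order $gs/F$,
where $g$ is a gauge coupling, $\sqrt s$ is the collision energy and $\sqrt F$
is the supersymmetry breaking scale. It contains neither the light nor the
heavy mass.

Amplitudes of this kind are known in collider physics~\cite{collider}.
Gravitino interactions and cosmology with heavy scalars were discussed in
Ref.~\cite{ADGR}, and the corresponding four-fermion operator appears in the
theory of gluino decay~\cite{GGS}. An abundance proportional to $T_R^3$ is
generic for operators of dimension six~\cite{EKU}. We claim no novelty for
these ingredients. Our contribution is to calculate the resulting abundance,
with control over finite masses, and to show that no arrangement of the
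spectrum avoids it.

We find that in the scenario of Ref.~\cite{GKR} the upper end of
\eqref{old} has to be replaced by
\be
T_R\le0.56~{\rm TeV}\left(\frac{\mg}{15~{\rm keV}}\right)^{1/3},
\label{bench}
\ee
which is stronger by a factor of about 18. Our main result applies to any
spectrum of the MSSM. Let $M_{\min}$ be the smallest superparticle mass, the
gravitino excepted. Then
\be
T_R\le\max\left\{T_*\,,\;\frac{M_{\min}}{12}\right\},\qquad
T_*=2.04~{\rm TeV}\left(\frac{\mg}{15~{\rm keV}}\right)^{1/3},
\label{main}
\ee
provided that the gluino mass obeys
\be
M_3\ge0.35\,T_*\simeq0.7~{\rm TeV}\left(\frac{\mg}{15~{\rm keV}}\right)^{1/3}.
\label{gluino}
\ee
A gluino above 2~TeV satisfies \eqref{gluino} for $\mg\lesssim300$~keV. No
degeneracy or ordering of masses is assumed, and masses close to $T_R$ are
allowed. To our knowledge no such spectrum-independent bound has been given
before.

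The rates are obtained in Sec.~\ref{sec:production}, where we also state our
approximations. In Sec.~\ref{sec:results} we derive \eqref{bench} and
\eqref{main} and show that $T_*$ cannot be lowered.

\section{Gravitino production mechanisms}
\label{sec:production}

We consider the MSSM with conserved R-parity. By $T_R$ we mean a temperature
below which the Universe is radiation dominated and entropy is conserved; the
earlier history is arbitrary. We work at leading order in the gauge couplings,
with Boltzmann statistics, in the unbroken electroweak phase. Superparticles
are taken to be in equilibrium during production.\footnote{Gauge interactions
ensure this for all of them except the bino. For the bino it is an assumption,
which holds if, for example, the sleptons are lighter than about 100~TeV.}

The relevant gravitino component is the goldstino $\chi$. It couples to the
supercurrent $S^\mu$ as $\partial_\mu\chi\,S^\mu/F$, with $F=\sqrt3\,\mg M_P$
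and $M_P=2.435\cdot10^{18}$~GeV~\cite{Fayet,Martin}. For an external goldstino
$\partial_\mu\chi\,\sigma^\mu=0$. This eliminates the superpotential and
$D$-term parts of $S^\mu$ and leaves, up to phases,
\be
{\cal L}=\frac1F\left[\,2\,\partial^\mu\chi\,\psi_i\,(D_\mu\phi_i)^*
+\sqrt2\,\partial^\rho\chi\,\sigma^\nu\bar\lambda^A\,V^A_{\nu\rho}\right]
+{\rm h.c.}
\label{L}
\ee
Here $(\phi_i,\psi_i)$ are the chiral multiplets, $\lambda^A$ are the gauginos
and $V^A_{\nu\rho}$ are the gauge field strengths.

At order $1/F^2$ each goldstino mode obeys $\dot f=\Gamma\,(f_{eq}-f)$, where
$\Gamma$ is a sum of non-negative terms, one for each process. Discarding
processes, or discarding all production above some temperature, therefore
gives a lower bound on the abundance. The dark matter density is at most a
fraction $0.22~{\rm keV}/\mg$ of the equilibrium one. We take
$\mg\gtrsim10$~keV and neglect absorption; its effect is estimated in
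Sec.~\ref{sec:results}.

Let $w(s)$ be the product of the initial and final phase space volumes of a
process and its squared amplitude, summed over internal states and averaged
over angles. The production rate per unit volume is
\[
R=\int\frac{d^4P}{(2\pi)^4}\,e^{-P^0/T}\,w(P^2)
=\frac{T}{8\pi^3}\int ds\,\sqrt s\,K_1(\sqrt s/T)\,w(s)\;.
\]
The product of the entropy density and the Hubble rate is $\gamma T^5/M_P$,
with $\gamma=0.1453\,g_*^{3/2}$. So the number of gravitinos per unit entropy
is
\[
Y=\int_0^{T_R}\frac{M_P\,R\,dT}{\gamma\,T^6}
=\frac{M_PT_R^3}{3\pi^5\gamma F^2}\,Z\;,
\]
where
\be
Z=\frac{3\pi^2F^2}{8T_R^3}\int\frac{ds}{s^{3/2}}\,w(s)\,
I\!\left(\frac{\sqrt s}{T_R}\right),\qquad
I(x)=\int_x^\infty y^3K_1(y)\,dy\;.
\label{Z}
\ee
If $g_*$ varies, its largest value gives a lower bound on $Y$. The observed
density $\Omega h^2=0.12$ corresponds to $\mg Y=0.437$~eV, hence
\be
\Omega_{\tilde G}h^2=0.12\;\frac{\hat Z}{6.39}
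\left(\frac{15~{\rm keV}}{\mg}\right)\left(\frac{T_R}{\rm TeV}\right)^3,
\qquad \hat Z\equiv Z\left(\frac{100}{g_*}\right)^{3/2}.
\label{Omega}
\ee

For a superparticle of mass $M$ we write $x=M/T_R$. We call it \emph{light} if
$x<3/4$, \emph{intermediate} if $3/4\le x\le12$, and \emph{heavy} if $x>12$.
The heavy ones together contribute less than $0.1$ to $g_*$, which we neglect.

\subsection{Production in decays}

This contribution is standard~\cite{GKR,CEH}. By \eqref{L}, the decay of a
superparticle into its massless partner and a goldstino has
$\sum|{\cal A}|^2=nM^6/F^2$, where $n$ counts the states of the partner. Thus
$n=2$ for the bino or a right-handed slepton, $n=4$ for the higgsino or a
slepton doublet, $n=16$ for the gluino, and $n\ge2$ always. Then
$w=nM^6\,\delta(s-M^2)/4F^2$ and
\be
Z_{dec}=\frac{3\pi^2}{32}\,n\,x^3I(x)\;.
\label{Zdec}
\ee
With $I(0)=3\pi/2$ this reproduces the decay abundance of Ref.~\cite{GKR}.

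The inequalities $\sqrt{\pi/2y}\,e^{-y}\le K_1(y)\le1/y$ give
$I\ge3\pi/2-x^3/3$ and $I\ge\sqrt{\pi/2}\,x^{5/2}e^{-x}$. Using the first for
$x\le2$ and the second for $x\ge2$, we obtain
\be
I(x)\ge4.57\quad\text{(light)},\qquad
x^3I(x)\ge1.9\quad\text{(intermediate)}.
\label{Ibounds}
\ee

\subsection{Production in scattering across a mass gap}

Consider a gauge multiplet and a matter multiplet with charge matrices $Q^A$.
Suppose that one of their two superparticles is light, with mass $M$, and the
other is heavy, with mass $\tilde M$. Define
\[
C=g^2\,{\rm Tr}\,Q^AQ^A\;,\qquad \eta(z)=\frac{\tilde M^2}{\tilde M^2-z}\;.
\]
We take all momenta to be incoming, label the matter fermion by 1 and the
goldstino by 2, and use $\ab{ij}[ji]=2p_i\cdot p_j$ and $s_{ij}=(p_i+p_j)^2$.

\paragraph{Light sfermion, heavy gaugino.}
Let 3 be the gauge boson, with polarization $\epsilon$, and 4 the scalar. Put
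$a=2p_1\cdot p_3$, $b=2p_2\cdot p_3$ and $c=2p_1\cdot p_2$, so that
$a+b+c=M^2$. The gauge boson attaches to the fermion line, to the scalar line
or to the first vertex in \eqref{L}. These three diagrams give
\[
\frac{2gQ^A}{F}\left\{\ab{21}\left[\frac{b+c}{a}\,p_1\!\cdot\epsilon
+\frac{c}{a+b}\,p_4\!\cdot\epsilon-p_2\!\cdot\epsilon\right]
+\frac{b+c}{2a}\,\langle2|\slashed p_3\slashed\epsilon|1\rangle\right\},
\]
which vanishes for $\epsilon=p_3$, as it should. For negative helicity, with
reference momentum $p_2$, one has $p_2\cdot\epsilon=0$,
$p_4\cdot\epsilon=-p_1\cdot\epsilon$ and
\[
\ab{21}\,p_1\!\cdot\epsilon=\frac{c\,\ab{23}\ab{31}}{\sqrt2\,b}\;,\qquad
\langle2|\slashed p_3\slashed\epsilon|1\rangle=\sqrt2\,\ab{23}\ab{31}\;.
\]
The sum becomes $-(\sqrt2gQ^A/F)\ab{23}\ab{31}(1-\delta)$, where
$\delta=(a+b+c)^2/[a(a+b)]$.

The remaining diagram is gaugino exchange. It is proportional to
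$\ab{23}\ab{31}\,b/(\tilde M^2-b)$. Its coefficient is fixed by requiring that
the total vanish at $M=\tilde M=0$, where the supercurrent is conserved. Hence
\be
{\cal A}=-\frac{\sqrt2\,gQ^A}{F}\,\ab{23}\ab{31}\,\big[\eta(b)-\delta\big]\;,
\qquad \delta=\frac{M^4}{a(a+b)}\;.
\label{Asf}
\ee
For a sfermion, $\sum|{\cal A}|^2=2C\,|ab|\,(\eta-\delta)^2/F^2$.

\paragraph{Light higgsino, heavy gaugino.}
Now particle 1 is massive, particle 4 is the light Higgs doublet, and
$a+b+c=-M^2$. We keep only the higgsino spin state whose left-handed spinor is
that of the null vector $p_1-M^2p_2/c$. Its right-handed spinor is
proportional to $|2]$. The calculation leading to \eqref{Asf} is then
unchanged. The one additional term, gaugino exchange with a mass insertion, is
proportional to $\ab{23}^2[21]$ and vanishes for this state. The processes
involving $\tilde H_u$ and $\tilde H_d$ carry factors $\sin\beta$ and
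$\cos\beta$, whose squares add to one. So
\be
\sum|{\cal A}|^2\ge\frac{2C}{F^2}\,
\left|b\left(a-\frac{M^2b}{c}\right)\right|(\eta-\delta)^2\;,
\label{Ah}
\ee
where $C$ is that of one doublet.

\paragraph{Light gaugino, heavy sfermion.}
Let 3 be the antifermion and 4 the gaugino. Put $q=p_1+p_3$ and
$J_\nu=\langle1|\sigma_\nu|3]$. Gauge boson exchange with the second vertex in
\eqref{L} gives
\[
\frac{\sqrt2\,gQ^A}{F\,s_{13}}
\Big\{\langle2|\slashed q|4]\;p_2\!\cdot\!J
-(p_2\!\cdot\!q)\,\langle2|\slashed J|4]\Big\}
=\frac{\sqrt2\,gQ^A}{F}\,\frac{\ab{12}^2[24]}{\ab{13}}\;,
\]
by the Schouten identity. Sfermion exchange is proportional to
$\ab{12}[34]\,s_{12}/(\tilde M^2-s_{12})$ and is normalized as before. With
$\eta=\eta(s_{12})$,
\[
{\cal A}=\frac{\sqrt2\,gQ^A}{F}\,\ab{12}
\left\{\frac{\ab{12}[24]}{\ab{13}}-(\eta-1)[34]\right\}.
\]
Summing over the gaugino spin, we find
\be
\sum|{\cal A}|^2=\frac{2C}{F^2}\,s_{12}^2
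\left[\eta^2\left(1-\frac{M^2s_{12}}{\tilde M^4}\right)
-\frac{M^2}{s_{13}}\right].
\label{Ag}
\ee

Equation \eqref{Ag} shows what was missed before. Take the reaction
$q\bar q\to\lambda\chi$ at $s\gg M^2$. For $\tilde M=0$ it gives
$2CM^2tu/(sF^2)$ per goldstino helicity, which is the standard
result~\cite{Bolz}. For $\tilde M\to\infty$ it gives $2Ct^2/F^2$ instead. The
reaction has no external squark, yet making the squark heavy enhances it by a
factor of order $s/M^2$.

\subsection{Scattering contribution to the abundance}

Each amplitude describes three reactions, according to which particle
accompanies the goldstino in the final state, and their three CP conjugates.
Put
\[
r=M^2/s\;,\qquad \rho=1-r\;,\qquad \zeta=s/\tilde M^2\;.
\]
The product of the two phase space volumes is $\rho/64\pi^2$. Therefore
\be
w=\frac{Cs^2}{16\pi^2F^2}\,W\;,\qquad
Z_{sc}=\frac{3C}{64}\int_0^\infty dy\,y^2I(y)\,W\;,
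\label{Zsc}
\ee
where $y=\sqrt s/T_R$, and $W/\rho$ is the angular average of
$F^2\sum|{\cal A}|^2/2Cs^2$, summed over the three reactions. The variables
$t$ and $u=-s\rho-t$ are uniformly distributed on $[-s\rho,0]$. We shall use
\be
\int_0^\infty I\,dy=16\;,\qquad \int_0^\infty y^2I\,dy=128\;,\qquad
\int_{12}^\infty y^2I\,dy\simeq1.04\;.
\label{moments}
\ee
The first two follow from $\int y^4K_1\,dy=16$ and $\int y^6K_1\,dy=384$. The
last follows from the large-$y$ expansion of $K_1$.

For $M\ll T_R\ll\tilde M$ the amplitude \eqref{Asf} gives
$W=\frac12+\frac12+\frac16$, while \eqref{Ag} gives $W=\frac13+1+\frac13$.
Hence
\be
Z_{sc}=7C\quad\text{(light sfermion or higgsino)},\qquad
Z_{sc}=10C\quad\text{(light gaugino)}.
\label{limit}
\ee
The helicity amplitudes that we have omitted vanish in this limit. Otherwise
they can only add to the rate.

To cover all spectra we need lower bounds at finite $M$ and $\tilde M$. We
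discard the region $y>12$, so that $\zeta<1$. We then use
$\eta(z)^2\ge1+2z/\tilde M^2$, and $0<\eta\le1$ for $z\le0$.

For a sfermion, the three reactions have $a=s$, $b=s$ and $c=s$. In the first,
$0\le\delta\le r$. In the second, $\delta<0$. In the third,
$\delta=M^4/(|a|s\rho)$. In the first and third we use
$(\eta-\delta)^2\ge\eta^2-2\delta$. The averages of $|ab|(\eta-\delta)^2/s^2$
are then at least
\[
\frac{\rho(1-2r)}{2}-\frac{2\zeta\rho^2}{3}\;,\qquad
\frac{\rho(1+2\zeta)}{2}\;,\qquad
\frac{\rho^2}{6}-\frac{\zeta\rho^3}{6}-r^2\;.
\]
The terms with $\zeta$ add up to $\zeta\rho\,(1-2\rho/3-\rho^2/6)\ge0$, so
\[
W\ge\tfrac76\rho^3-r^2\rho\ge\tfrac76\,(1-3r)\;.
\]

For a gaugino, the three reactions have $s_{13}=s$, $s_{12}=s$ and $s_{23}=s$.
The term $-M^2/s_{13}$ in \eqref{Ag} equals $-r$ in the first and is positive
in the other two. In the second,
$\eta^2(1-r\zeta^2)\ge(1+\zeta)/(1-\zeta)\ge1+2\zeta$. The averages are at
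least
\[
\frac{\rho^3}{3}-\frac{\zeta\rho^3}{2}\;,\qquad 1+2\zeta\;,\qquad
\frac{\rho^2}{3}-\frac{\zeta\rho^3}{2}\;.
\]
The terms with $\zeta$ again have a positive sum. By convexity in $\rho$,
\[
W\ge\rho+\tfrac13\rho^3+\tfrac13\rho^4\ge\tfrac53\,(1-2r)\;.
\]

For a higgsino we keep only the reaction with $b=s$. There $a=t-M^2$,
$c=u-M^2$, $\delta<0$ and $\eta>1$. Also $|a-M^2b/c|=tu/(M^2-u)$. Averaging
\eqref{Ah} gives
\[
W\ge\tfrac12(1-r^2)+r\ln r\ge0.45-2.5\,r\;,
\]
where we used the tangent inequality $r\ln r\ge-2r-e^{-3}$.

The three linear bounds are negative for $r>1$, so they also hold below
threshold. Inserting $r=x^2/y^2$ in \eqref{Zsc} and using \eqref{moments}, we
arrive at
\be
Z_{sc}\ge
\begin{cases}
7C\,(0.99-\frac38x^2) & \text{light sfermion},\\[2pt]
10C\,(0.99-\frac14x^2) & \text{light gaugino},\\[2pt]
C\,(2.6-1.9\,x^2) & \text{light higgsino}.
\end{cases}
\label{floors}
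\ee
These bounds are uniform in $\tilde M>12\,T_R$. Contributions of different
light--heavy pairs add.

\section{Results}
\label{sec:results}

We use $g'^2=0.13$, $g^2=0.41$ and $g_s^2\ge0.9$, as appropriate at collision
energies of several TeV.

We begin with the scenario of Ref.~\cite{GKR}. The colorless superparticles
have a common mass $M\le T_R$, the colored ones are heavy, and $g_*=142.75$.
The wino and the bino each form light--heavy pairs with the squarks of three
generations, so
\[
\sum C=\tfrac{27}{2}\,g^2+\tfrac{11}{2}\,g'^2=6.25\;.
\]
The decays have $\sum n\ge30$, and $I(x)\ge4.37$ for $x\le1$. The derivation
of \eqref{floors} applies in this range too. Together with \eqref{Zdec} it
gives
\[
Z\ge61.87-15.7\,x^2+121\,x^3\ge61.8\;.
\]
Requiring $\Omega_{\tilde G}h^2\le0.12$ in \eqref{Omega} yields \eqref{bench}.

For $T_R\gg M$ the new term is about $1.4\,(T_R/M)^2$ times the scattering
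term retained in Ref.~\cite{GKR}. At $\mg=15$~keV and $T_R\gtrsim3$~TeV it
brings gravitinos into equilibrium, so most of the range \eqref{old}
overproduces dark matter by up to two orders of magnitude. For $M\ge150$~GeV
the ratio $T_R/M$ must be less than 4, whereas \eqref{old} allowed values up
to about 70. The limit of Ref.~\cite{GKR} on $M$ itself remains valid.

We now derive \eqref{main}. By \eqref{Omega}, $T_*$ is the temperature at which
$\hat Z=0.75$ gives the observed density. Suppose that $T_R$ exceeds the right
side of \eqref{main}. Since discarding early production only lowers the
abundance, we may take $T_R$ just above that value. At least one superparticle
is then not heavy. If $M_{\min}/12\ge T_*$, the lightest one is intermediate,
so the gauge couplings are needed only for $T_R\simeq T_*$. In all cases
$g_*\le228.75$. We show that gravitinos are overproduced by going through the
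possibilities in order, assuming at each step that the earlier ones do not
apply.

\begin{enumerate}
\item \emph{The gluino is light.} Equations \eqref{Zdec}, \eqref{Ibounds} and
\eqref{gluino} give $\hat ZT_R^3\ge19.5\,M_3^3>0.75\,T_*^3$.

\item \emph{Some superparticle is intermediate.} Its decays give
$Z\ge(3\pi^2/16)\cdot1.9$, so $\hat Z\ge1.0$. From here on the gluino is heavy
and every other superparticle is light or heavy.

\item \emph{A squark is light.} It pairs with the gluino, with $C\ge4g_s^2$.
Then \eqref{floors} gives $Z\ge19$ and $\hat Z\ge5$. From here on all colored
superparticles are heavy, and $g_*\le142.75$.

\item \emph{The bino or the wino is light.} It pairs with the squarks, with
$\sum C\ge\frac{11}{2}g'^2$. So $Z\ge6$ and $\hat Z\ge3.5$. From here on all
gauginos are heavy.

\item \emph{A slepton doublet or the higgsino is light.} Now
$\sum C=\frac32g^2+\frac12g'^2=0.68$. For the slepton, $Z\ge3.6$. For the
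higgsino we add its decays and find $Z\ge1.76-1.3\,x^2+16\,x^3\ge1.75$. Either
way $\hat Z\ge1.0$.

\item \emph{Only right-handed sleptons are light}, say $k$ of them. Each pairs
with the bino, with $C=g'^2$. With its decays included, each contributes
\[
Z\ge0.91\left(0.99-\tfrac38x^2\right)+8.4\,x^3\ge0.90\;.
\]
Allowing for a light second Higgs doublet, $g_*\le110.75+2k$. The weakest case
is $k=1$, where $\hat Z\ge0.75$.
\end{enumerate}
In every case $\hat ZT_R^3>0.75\,T_*^3$, that is,
$\Omega_{\tilde G}h^2>0.12$. This establishes \eqref{main}.

The value of $T_*$ is optimal at this order. Take one right-handed selectron
with $M\ll T_R$, and let all other superparticles and the second Higgs doublet
be far above $T_R$. Decays and Yukawa processes are then negligible, and
\eqref{limit} is the complete leading-order result. With $Z=0.91$ and
$g_*=108.75$, the observed density is obtained at
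$T_R=2.00~{\rm TeV}\,(\mg/15~{\rm keV})^{1/3}$. Other light superparticles
give stronger limits, as shown in Table~\ref{tab}. Some dependence on
$M_{\min}$ in \eqref{main} is also unavoidable. If all superparticles are very
heavy, only pair production remains, and $T_R$ can be much higher~\cite{BCDM}.

\begin{table}[t]
\begin{center}
\begin{tabular}{lccc}
\hline
light superparticles & $Z_{sc}$ & $g_*$ & $T_R$ limit, TeV\\
\hline
right-handed slepton & $7g'^2$ & 108.75 & 2.0\\
slepton doublet & $\frac72(3g^2+g'^2)$ & 110.75 & 1.2\\
higgsino & $\frac72(3g^2+g'^2)$ & 113.75 & 1.2\\
bino & $100g'^2$ & 108.5 & 0.82\\
wino & $180g^2$ & 112 & 0.47\\
all colorless & $135g^2+55g'^2$ & 142.75 & 0.56\\
\hline
\end{tabular}
\caption{\small Upper limits on $T_R$ from Eq.~\eqref{limit}, for
$\mg=15$~keV and $M\ll T_R\ll\tilde M$. They scale as $\mg^{1/3}$. Processes
not considered here, such as those involving the top Yukawa coupling, can only
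lower them.}
\label{tab}
\end{center}
\end{table}

These gravitinos are rather warm. In the limit \eqref{limit} the absorption
cross section is proportional to $s$, so $\Gamma\propto pT^4/F^2$ and
\be
f(p)\propto\frac pT\,e^{-p/T}\;,\qquad \ab{p^2}=20\,T^2\;,
\label{spectrum}
\ee
where $T$ is the redshifted production temperature (see Ref.~\cite{BGP} for
general spectra of this type). Ref.~\cite{GKR} left open whether scattering
might favor low momenta. The dominant scattering contribution does the
opposite.

Matching the velocity dispersion to that of a thermal relic of mass
$m_{\rm WDM}$ gives the approximate condition~\cite{DLD}
\[
\mg\ge22.4~{\rm keV}\left(\frac{m_{\rm WDM}}{6~{\rm keV}}\right)^{4/3}
\frac{\ab{p^2}^{1/2}}{3.6\,T}\left(\frac{106.75}{g_*}\right)^{1/3}.
\]
The Lyman-$\alpha$ limit $m_{\rm WDM}>5.7$~keV~\cite{Irsic} then requires
$\mg\gtrsim24$--$26$~keV if the spectrum is \eqref{spectrum}. The range of
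interest thus lies above that of Ref.~\cite{GKR}, but our bounds change slowly
with mass. One has $T_*\simeq2.5$~TeV at $\mg=26$~keV and $T_*\simeq3.8$~TeV
at 100~keV.

It remains to assess the approximations. Their effect on $T_R$ is softened by
the cube root.
\begin{itemize}
\item \emph{Quantum statistics.} In the limit \eqref{limit} each plasma
particle in a reaction has energy distribution $E^3e^{-E/T}$, for which
$\ab{e^{-E/T}}=1/16$. Each fermion therefore lowers the rate by at most
$1/16$, while bosons raise it. This can increase $T_*$ by at most about 2\%,
and the limit \eqref{bench} by about 7\%.

\item \emph{Absorption.} At the observed density it reduces the scattering
yield by about 1\% or less. It matters most for decays with $x\simeq12$, where
we estimate it at ten percent for $\mg=15$~keV. There $x^3I>6.6$, so step 2
has a factor of four to spare.

\item \emph{Electroweak symmetry breaking.} At $\mg=15$~keV, temperatures below
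160~GeV supply about 2\% of the yield at the limit \eqref{bench}, and less
than $0.1\%$ at $T_*$.

\item \emph{Higher orders.} We have not calculated thermal mass and loop
corrections. The amplitudes behind \eqref{limit} are local, so the leading
result needs no infrared resummation, unlike the standard
rate~\cite{Bolz,rates}.
\end{itemize}

To conclude, raising some superparticles above the reheat temperature does not
switch off their role in gravitino production. For $\mg=15$~keV, the discovery
of any superparticle below 24~TeV would restrict the radiation dominated epoch
to temperatures below about 2~TeV, whatever the rest of the spectrum. If the
colorless superparticles are light, as in the scenario of Ref.~\cite{GKR}, the
limit is about 0.6~TeV.

\end{document}
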